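\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setenumerate[1]{label={\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
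\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bi}{\mathrm{B}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\alA}{\mathscr{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

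\begin{document}

\title{Full faithfulness and reconstruction for stacks of fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a full monoidal subcategory with duals of the category of vector bundles of bounded rank on a category fibered in groupoids $\cX$. We prove that the stack of fiber functors $\Fib_{\cX,\cC}$ is quasi-compact with affine diagonal and that $\cC$ embeds in $\QCoh(\Fib_{\cX,\cC})$ as a full generating subcategory. This settles a conjecture of Tonini and removes from his structure theorem the hypotheses on symmetric powers and on quasi-compactness.

We then show that $\cX\to\Fib_{\cX,\cC}$ is an equivalence exactly when $\cX$ is a quasi-compact and quasi-separated fpqc stack with affine stabilizers and $\cC$ generates $\QCoh(\cX)$. We also treat subcategories which are not full, and we determine when $\Fib_{\cX,\cC}$ is algebraic.
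\end{abstract}

\maketitle

\section*{Introduction}

Tannaka's duality over a field has two halves \cite{De}. Reconstruction says that an affine gerbe is the stack of fiber functors on its vector bundles. Recognition says that a Tannakian category is the category of vector bundles on its stack of fiber functors. In \cite{To} Tonini proposed a setting in which both can be asked of any fibered category.

Let $R$ be a commutative ring, $\cX$ a category fibered in groupoids over $R$ and $\cC\subseteq\Vect(\cX)$ a monoidal subcategory with duals. We call $\cC$ a \emph{rigid subcategory} if it is essentially small and each of its objects has bounded rank; both conditions are automatic when $\cX$ is quasi-compact. A fiber functor over an $R$-algebra $A$ is an $R$-linear, symmetric strong monoidal functor $\cC\to\Vect(A)$ which is exact on those sequences of finite direct sums of objects of $\cC$ that are right exact on $\cX$. Fiber functors form a stack $\Fib_{\cX,\cC}$. Pullback to points and evaluation at objects give
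\[
\cP_\cC\colon\cX\to\Fib_{\cX,\cC},\qquad \cG\colon\cC\to\Vect(\Fib_{\cX,\cC}),
\]
and $\cP_\cC^*\circ\cG$ is the inclusion of $\cC$.

For $\cX$ quasi-compact and $\cC$ full, Tonini proves two theorems. First, $\cP_\cC$ is an equivalence if $\cX$ is an fpqc stack with quasi-affine diagonal and $\cC$ generates $\QCoh(\cX)$ \cite[Theorem 3.2]{To}. Second, if $R$ is a $\Q$-algebra or $\cC$ is closed under symmetric powers, then $\Fib_{\cX,\cC}$ is quasi-compact with affine diagonal and $\cG(\cC)$ generates its quasi-coherent sheaves \cite[Theorem 5.1]{To}. Under the hypotheses of the second theorem he conjectures that $\cG$ is fully faithful \cite[Conjecture 5.15]{To}. We strengthen both theorems and prove the conjecture.

Our first result says exactly when reconstruction holds.

\begin{thmx}[\ref{thm:reconstruction}]\label{A}
Let $\cX$ be a category fibered in groupoids over $R$ and $\cC\subseteq\Vect(\cX)$ a full rigid subcategory. Then $\cP_\cC\colon\cX\to\Fib_{\cX,\cC}$ is an equivalence if and only if $\cX$ is a quasi-compact and quasi-separated fpqc stack with affine stabilizers and $\cC$ generates $\QCoh(\cX)$. In this case $\cX$ has affine diagonal.
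\end{thmx}

For algebraic stacks, the affineness of the diagonal is due to Totaro \cite{Tot} and Gross \cite{Gr}, and sufficiency in Theorem \ref{A} follows from their work and Tonini's. Here the atlas is only flat and nothing is of finite type. This makes a difference: Totaro and Gross need affine stabilizers only at closed points, and for fpqc stacks that is not enough (see \ref{exa:closed points}).

Following \cite{Sc1}, a quasi-compact fpqc stack with affine diagonal and the resolution property will be called an \emph{Adams stack}. The main result of the paper is the following.

\begin{thmx}[\ref{thm:main}]\label{B}
Let $\cX$ be any category fibered in groupoids over any ring $R$ and $\cC\subseteq\Vect(\cX)$ a full rigid subcategory. Denote by $\overline\cC$ the category of vector bundles $\cF$ on $\cX$ such that $\cF$ and $\cF^\vee$ are quotients of finite direct sums of objects of $\cC$. Then:
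\begin{enumerate}
\item $\Fib_{\cX,\cC}$ is an Adams stack, $\cG$ is fully faithful and $\cG(\cC)$ generates $\QCoh(\Fib_{\cX,\cC})$;
\item $\cP_\cC^*\colon\Vect(\Fib_{\cX,\cC})\to\overline\cC$ is an equivalence;
\item $\cP_\cC$ is universal among the maps $f\colon\cX\to\cY$ to Adams stacks with $f^*\Vect(\cY)\subseteq\overline\cC$.
\end{enumerate}
\end{thmx}

This contains \cite[Conjectures 5.15 and 5.18]{To}. Full faithfulness fails if one drops either the duals or the bound on the ranks (see \ref{exa:duals} and \ref{exa:ranks}).

Some cases were known. Tonini verified his conjecture in the situation of his first theorem, and for $\cC=\{\cO_\cX\}$ when $\cX$ is quasi-compact and quasi-separated. Sch\"appi proved that every stack, subject to a size condition, has a universal map to an Adams stack \cite[Theorem 5.6.5]{Sc1}, so for $\cC=\Vect(\cX)$ the existence of the universal map is his. He also associates an Adams stack with a set of vector bundles. For $\cX=\Bi G$, with $G$ an affine group scheme over a field, Coulembier, Etingof, Ostrik and Pauwels showed that $\cC$ is a full generating subcategory of the representations of some affine group scheme \cite[Theorem 4.2.1]{CEOP}.

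Symmetric powers enter \cite{To} through the description of generators for the representations of $\GL_n$. We show that over $\Z$, hence over every ring, the tensor products of the standard representation and its dual already generate (see \ref{prop:generators}). Over an algebraically closed field this is deduced from the theory of tilting modules in \cite[Section 2.1]{CEOP}; our proof is a short computation with factorials. As a consequence, the hypothesis of a linearly reductive structure group can be removed from the last assertion of the main theorem of \cite{Gr} (see \ref{cor:Gross}).

We obtain part 1) of Theorem \ref{B} from a recognition theorem in which $\cC$ need not be full. It therefore applies to an abstract rigid category equipped with a faithful tensor functor, on which no flatness condition is imposed.

\begin{thmx}[\ref{thm:recognition}]\label{C}
Let $\cC\subseteq\Vect(\cX)$ be a rigid subcategory, not necessarily full, closed under finite direct sums. Then $\Fib_{\cX,\cC}$ is an Adams stack and $\cG(\cC)$ generates $\QCoh(\Fib_{\cX,\cC})$. The functor $\cG$ is fully faithful if and only if $\cC$ contains the idempotents of $\cO_\cX$ defining the rank loci of its objects, and every sequence $\cE''\to\cE'\to\cE\to0$ in $\cC$ which is exact on $\cX$ is a cokernel diagram in $\cC$.
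\end{thmx}

Conditions similar to the last one occur, for categories with $\End(\one)$ a field, in \cite{CEOP} and \cite{OS}. The replacement of a non-flat functor by a flat one is also the theme of \cite{Sc2}, for homology theories.

Tonini gives a sufficient condition for the algebraicity of $\Fib_{\cX,\cC}$ and leaves open what happens when $\cX$ is a projective scheme \cite[Remark 5.2]{To}. We give a necessary and sufficient condition in \ref{thm:algebraic}. In \ref{exa:surface} it fails for the category generated by two line bundles on a smooth projective surface.

Section \ref{sec:prel} collects definitions and the results of \cite{To} that we use. Section \ref{sec:tensor} is about $\GL_n$. Theorem \ref{C} is proved in Section \ref{sec:recognition}, Theorem \ref{B} and the algebraicity criterion in Section \ref{sec:fib}, and Theorem \ref{A} in Section \ref{sec:reconstruction}.

\section*{Notation}

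Rings and algebras are commutative. A \emph{fibered category} is a category fibered in groupoids over the affine $R$-schemes, and a \emph{stack} is a stack for the fpqc topology. A stack has \emph{affine stabilizers} if the automorphism sheaf of each of its objects over a field is an affine scheme.

A quasi-coherent sheaf $\cF$ on a fibered category $\cX$ assigns an $A$-module $x^*\cF$ to each $x\colon\Spec A\to\cX$, compatibly with base change. Surjectivity and right exactness are tested on all such $x$. A vector bundle has \emph{bounded rank} if one integer bounds the ranks of all the $x^*\cF$. A family $\cD$ of sheaves \emph{generates} $\QCoh(\cX)$ if every quasi-coherent sheaf is a quotient of a direct sum of members of $\cD$, and $\cX$ has the \emph{resolution property} if $\Vect(\cX)$ generates.

A \emph{tensor functor} is an $R$-linear, symmetric strong monoidal functor. We write $\one$ for the unit of a monoidal category and $\cC^\oplus$ for the category of finite direct sums of objects of $\cC$. Linear functors are tacitly extended from $\cC$ to $\cC^\oplus$.

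\section{Preliminaries}\label{sec:prel}

\subsection{Quasi-compact and quasi-separated stacks}

\begin{defn}
An \emph{atlas} of a stack $\cX$ is an fpqc locally surjective map $V\to\cX$ from an affine scheme such that $V\times_\cX V$ is a quasi-compact and quasi-separated algebraic space, flat over $V$. A stack is \emph{quasi-compact and quasi-separated}, or \emph{qcqs}, if it has an atlas. An \emph{Adams stack} is a qcqs stack with affine diagonal and the resolution property.
\end{defn}

A stack with quasi-affine diagonal is qcqs if and only if it is quasi-compact in the sense of \cite{To}. If the diagonal is affine, every map to the stack from an affine scheme is affine.

\begin{rem}\label{rem:basic}
Let $\cX$ be qcqs with atlas $V$. By descent, $\QCoh(\cX)$ is the category of quasi-coherent sheaves on the flat groupoid $V\times_\cX V\rightrightarrows V$. It is a Grothendieck abelian category, pullback to $V$ is exact and faithful, and $\Hl^0(\cX,-)$ commutes with filtered colimits. We will use three simple consequences.
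\begin{enumerate}
\item If $q\colon\cX'\to\cX$ is affine, then $V\times_\cX\cX'$ is an atlas of $\cX'$. Moreover $q^*$ preserves generating families, because $q^*q_*\cF\to\cF$ is always surjective.
\item Let $f\colon\cX\to\cY$ be a map, $\cD$ a generating family on $\cY$, and $\cK\to\cF$ a map in $\QCoh(\cY)$ to a vector bundle which is surjective on $\cX$. Then there is $\cE\to\cK$ with $\cE\in\cD^\oplus$ such that $\cE\to\cF$ is surjective on $\cX$. Indeed the pullback of $\cF$ to $V$ is a finitely generated module.
\item A map in $\QCoh(\cX)$ is an isomorphism if it induces bijections on $\Hom(\cE,-)$ for all $\cE$ in a generating family.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:push}
Let $f\colon\cX\to\cY$ be a map of qcqs stacks, where $\cY$ has affine diagonal. Then $f^*\colon\QCoh(\cY)\to\QCoh(\cX)$ has a right adjoint $f_*$, and $t^*f_*\cF=\Hl^0(\cX\times_\cY T,\cF)$ for every flat map $t\colon T\to\cY$ from an affine scheme.
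\end{lem}

\begin{proof}
Choose an atlas $V$ of $\cX$ and an \'etale surjection $V'\to V\times_\cX V$ with $V'$ affine. The maps $a\colon V\to\cY$ and $a'\colon V'\to\cY$ are affine. By descent, the equalizer of $a_*(\cF_{|V})\rightrightarrows a'_*(\cF_{|V'})$ has both properties.
\end{proof}

The next lemma is a relative form of part of \cite[Theorem 4.2]{To}, with the same proof.

\begin{lem}\label{lem:intersection}
Let $\cZ$ be a qcqs stack with affine diagonal and $j\colon\cY\to\cZ$ the intersection of a family of quasi-compact open substacks $\cZ_\lambda$. Then $\cY$ is qcqs with affine diagonal, $j$ is flat and $j^*j_*\simeq\id$. In particular $j^*$ preserves generating families.
\end{lem}

\begin{proof}
Let $\Spec C\to\cZ$ be an atlas. The preimage of $\cZ_\lambda$ is the complement of the zero locus of finitely many elements $a_1,\dots,a_r\in C$. Set
\[
C_\lambda=C[u_1,\dots,u_r]/(a_1u_1+\dots+a_ru_r-1),\qquad T=\Spec\bigotimes_\lambda C_\lambda,
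\]
the tensor product being taken over $C$. Then $T\to\Spec C$ is flat, and a map $\Spec A\to\Spec C$ lifts to $T$ if and only if $\Spec A\to\cZ$ factors through $\cY$. Since $T\times_\cY T=T\times_\cZ T$, the scheme $T$ is an atlas of $\cY$, flat over $\cZ$. The diagonal of $\cY$ is affine because $j$ is a monomorphism. Finally $\cY\times_\cZ T=T$, so $j^*j_*\cF\to\cF$ is an isomorphism on $T$ by \ref{lem:push}.
\end{proof}

\subsection{Fiber functors}

\begin{defn}\label{def:rigid}
Let $\cX$ be a fibered category. A \emph{rigid subcategory} of $\Vect(\cX)$ is an essentially small, $R$-linear, symmetric monoidal category $\cC$ in which every object has a dual, together with a faithful tensor functor $\omega\colon\cC\to\Vect(\cX)$ whose values have bounded rank. It is \emph{full} if $\omega$ is full; we then omit $\omega$ from the notation.

A \emph{test sequence} is a sequence $\cE'\to\cE\to0$ or $\cE''\to\cE'\to\cE\to0$ in $\cC^\oplus$ whose image under $\omega$ is exact. A \emph{fiber functor} with values in a fibered category $\cY$ is a tensor functor $\cC\to\Vect(\cY)$ which is exact on all test sequences. We denote by $\Fib_{\cX,\cC}(A)$ the category of fiber functors $\Gamma\colon\cC\to\Vect(A)$ and monoidal transformations, and we set
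\[
\cP_\cC(x)=x^*\circ\omega,\qquad \cG_\cE(\Gamma)=\Gamma_\cE .
\]
\end{defn}

Since $\cC$ has duals, monoidal transformations are invertible \cite[Proposition 1.13]{DM}, so $\Fib_{\cX,\cC}$ is a stack in groupoids. It does not change if $\cC$ is replaced by $\cC^\oplus$. Test sequences are complexes, because $\omega$ is faithful. We recall that the locus where a complex of vector bundles $\cF'\to\cF\to0$ or $\cF''\to\cF'\to\cF\to0$ is exact is a quasi-compact open immersion \cite[Lemma 4.1]{To}.

We rely on the following results of Tonini. The first comes from his theory of sheafification \cite{To2}.

\begin{thm}[{\cite[Theorems 1.6 and 3.2, Corollary 3.3]{To}}]\label{thm:Tonini}
Let $\cY$ be an Adams stack and $\cD\subseteq\Vect(\cY)$ a full rigid subcategory generating $\QCoh(\cY)$.
\begin{enumerate}
\item The functor $\alA\mapsto\Hom(-,\alA)$ is an equivalence from the quasi-coherent algebras on $\cY$ to the contravariant, $R$-linear, lax symmetric monoidal functors $\cD\to\Mod R$ which take test sequences to left exact sequences.
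\item For every fibered category $\cX$, the functor $f\mapsto f^*_{|\cD}$ is an equivalence from $\Hom(\cX,\cY)$ to the fiber functors $\cD\to\Vect(\cX)$. In particular $\cY\simeq\Fib_{\cY,\cD}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:minors}
Let $\phi\colon\cE\to\cF$ be a map in a linear symmetric monoidal category with duals. Summing with signs the $r!$ ways of contracting $\phi^{\otimes r}$ with $(\cF^\vee)^{\otimes r}$ gives a map
\[
\mu_r(\phi)\colon\cE^{\otimes r}\otimes(\cF^\vee)^{\otimes r}\to\one,\qquad \mu_0(\phi)=\id .
\]
Its formation commutes with tensor functors. For vector bundles it is given by the determinant $\det(l_i(\phi e_j))$, so its image is the ideal of the $r\times r$ minors of $\phi$.
\end{rem}

\section{Tensor powers of the universal bundles}\label{sec:tensor}

In this section $R=\Z$. We show that tensor products and duals are enough to produce generators on a product of stacks of vector bundles. The next lemma can be seen as an integral substitute for the self-duality of the algebra $\mathbb F_p[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$, where $q$ is a power of $p$.

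\begin{lem}\label{lem:divided}
Let $V=\Z^n$ be the standard representation of the group scheme $\GL_n$ and $d\in\N$. Then $(\Sym^dV)^\vee$ is a quotient of a finite direct sum of representations $V^{\otimes(m-d)}\otimes(V^\vee)^{\otimes m}$ with $m\geq d$.
\end{lem}

\begin{proof}
We may assume $n\geq1$. Let $x_1,\dots,x_n$ be the basis of $V$ and $y_1,\dots,y_n$ the dual basis. We use multi-index notation. The pairing
\[
\Sym^mV\otimes\Sym^m(V^\vee)\to\Z,\qquad v_1\cdots v_m\otimes l_1\cdots l_m\longmapsto\sum_{\sigma\in S_m}\prod_k l_{\sigma(k)}(v_k)
\]
is invariant. It sends $x^a\otimes y^b$ to $a!$ if $a=b$ and to $0$ otherwise. Let $c_m$ be the greatest common divisor of the integers $a!$ with $|a|=m$, and let $\beta_m$ be the pairing divided by $c_m$. It is still invariant, because $\Z[\GL_n]$ is torsion free. For $m\geq d$ we obtain an equivariant map
\[
\theta_m\colon\Sym^{m-d}V\otimes\Sym^m(V^\vee)\to(\Sym^dV)^\vee,\qquad \theta_m(u\otimes l)(v)=\beta_m(uv\otimes l),
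\]
whose source is a quotient of $V^{\otimes(m-d)}\otimes(V^\vee)^{\otimes m}$. The target is a finitely generated abelian group, so it is enough to find, for each prime $p$, an $m$ such that $\theta_m$ is surjective modulo $p$.

Choose $q=p^s>d$ and set $a=(q-1,\dots,q-1)$ and $m=n(q-1)$. If $|a'|=m$ and $1\leq j\leq s$, then
\[
\sum_i\left\lfloor\frac{a'_i}{p^j}\right\rfloor\geq\sum_i\frac{a'_i+1-p^j}{p^j}=n\left(\frac q{p^j}-1\right)=\sum_i\left\lfloor\frac{a_i}{p^j}\right\rfloor ,
\]
while for $j>s$ the last sum is zero. By Legendre's formula the $p$-adic valuation of $a!$ is at most that of $a'!$. Hence $a!/c_m$ is prime to $p$. Now let $|b|=d$. Then $b_i\leq a_i$ for all $i$, and $\theta_m(x^{a-b}\otimes y^a)$ is $a!/c_m$ times the element of the dual basis corresponding to $x^b$. Thus $\theta_m$ is surjective modulo $p$.
\end{proof}

Denote by $\cB_n=\bigsqcup_{r=0}^n\Bi\GL_r$ the stack of vector bundles of rank at most $n$. Fix a family of natural numbers $(n_i)_{i\in I}$, set $\cB=\prod_i\cB_{n_i}$ and let $\cV_i$ be the universal bundles on $\cB$. A \emph{word} $w$ is a finite sequence of symbols $i$ and $i^\vee$ with $i\in I$. For a family $(\cE_i)_{i\in I}$ of objects with duals, $\cE_w$ denotes the corresponding tensor product of the $\cE_i$ and $\cE_i^\vee$.

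\begin{prop}\label{prop:generators}
The stack $\cB$ is an Adams stack and the bundles $\cV_w$ generate $\QCoh(\cB)$.
\end{prop}

\begin{proof}
Given \ref{lem:divided}, we argue as in \cite[Lemma 1.16]{To} and \cite[Section 1.4]{Ho}. The diagonal of $\cB$ is affine. The free bundles give maps $\pi_i\colon D_i=\bigsqcup_{r=0}^{n_i}\Spec\Z\to\cB_{n_i}$. Their product $\pi\colon D=\prod_iD_i\to\cB$ is affine and faithfully flat, so it is an atlas.

Say that a vector bundle on $\cB$ is \emph{covered} if it is a quotient of a finite direct sum of bundles $\cV_w$. Covered bundles are stable under direct sums, direct summands and tensor products. Over the component $\Bi\GL_r$ of $\cB_{n_i}$, the algebra $\pi_{i*}\cO$ is obtained from $\Sym(\cV_i^{\oplus r})$ by inverting the determinant. It is therefore the increasing union of the bundles
\[
\cN_m=\bigoplus_{d\leq2rm}\Sym^d(\cV_i^{\oplus r})\otimes(\det\cV_i)^{-m}.
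\]
The dual of $\cN_m$ is a direct sum of tensor products of bundles $(\Sym^e\cV_i)^\vee$ and of $\det\cV_i$, which is a quotient of $\cV_i^{\otimes r}$. By \ref{lem:divided} this dual, extended by zero and pulled back to $\cB$, is covered. Moreover $\pi_*\cO_D$ is the filtered colimit of the finite tensor products of the pullbacks of the $\pi_{i*}\cO$.

Let $\cF\in\QCoh(\cB)$ and $s\in\Hl^0(D,\pi^*\cF)=\Hl^0(\cB,\cF\otimes\pi_*\cO_D)$. As $\Hl^0$ commutes with filtered colimits, there is a map $\cN\to\pi_*\cO_D$, from a bundle with covered dual, such that $s$ comes from a section of $\cF\otimes\cN$. This section is a map $\cN^\vee\to\cF$, whose pullback to $D$ sends the linear form $\pi^*\cN\to\cO_D$ to $s$. So $\cF$ is the sum of the images of maps from covered bundles.
\end{proof}

\begin{cor}\label{cor:Gross}
Let $\cX=[U/\GL_n]$, where $U$ is a quasi-affine scheme, and let $\cE$ be the associated bundle of rank $n$. Then the bundles $\cE^{\otimes a}\otimes(\cE^\vee)^{\otimes b}$ generate $\QCoh(\cX)$.
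\end{cor}

\begin{proof}
The map $\cX\to\cB_n$ is a quasi-compact open immersion followed by an affine map. Apply \ref{prop:generators}, \ref{rem:basic} and \ref{lem:intersection}.
\end{proof}

We also need to know the maps between the $\cV_w$. A \emph{complete contraction} $\cV_w\to\cO_\cB$ is a map obtained by matching each factor $\cV_i$ with a factor $\cV_i^\vee$ and evaluating. Let $e_{i,r}\in\Hl^0(\cO_\cB)$ be the characteristic function of the locus where $\cV_i$ has rank $r$.

\begin{lem}\label{lem:invariants}
Every map $\cV_w\to\cO_\cB$ is a linear combination of complete contractions, with coefficients in the ring generated by the $e_{i,r}$.
\end{lem}

\begin{proof}
The groupoid $D\times_\cB D\rightrightarrows D$ is the limit of the analogous affine groupoids for the finite subsets of $I$, so we may assume that $I$ is finite. Then $\cB$ is a finite disjoint union of stacks $\Bi(\prod_i\GL_{r_i})$, with characteristic functions $\prod_ie_{i,r_i}$. On each of them $\cV_w^\vee=\bigotimes_iM_i$, where $M_i$ is a tensor product of copies of the standard representation of $\GL_{r_i}$ and of its dual. The $M_i$ and their invariants are free abelian groups, so the invariants of $\bigotimes_iM_i$ are $\bigotimes_iM_i^{\GL_{r_i}}$. By the multilinear case of the first fundamental theorem of invariant theory over $\Z$ \cite[Theorem 3.1]{DP}, each $M_i^{\GL_{r_i}}$ is spanned by complete contractions.
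\end{proof}

\section{Tannaka recognition}\label{sec:recognition}

This section contains the proof of Theorem \ref{C}, whose precise form is the following.

\begin{thm}\label{thm:recognition}
Let $\cX$ be a fibered category and $\omega\colon\cC\to\Vect(\cX)$ a rigid subcategory. Then $\Fib_{\cX,\cC}$ is an Adams stack and $\cG(\cC)$ generates $\QCoh(\Fib_{\cX,\cC})$. The functor $\cG$ is fully faithful if and only if the following two conditions hold.
\begin{enumerate}
\item[\textup{(R)}] For all $\cE\in\cC$ and $r\in\N$, the characteristic function of the locus where $\omega(\cE)$ has rank $r$ lies in the image of $\End_\cC(\one)\to\Hl^0(\cO_\cX)$.
\item[\textup{(S)}] For every test sequence $\cE''\to\cE'\to\cE\to0$, the map $\cE'\to\cE$ is a cokernel of $\cE''\to\cE'$ in $\cC^\oplus$.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (R) is automatic if all ranks are constant. It is also automatic if $R$ is a $\Q$-algebra, since the characteristic functions are then polynomials in the trace of $\id_\cE$.
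\end{rem}

We may assume that $\cC$ is small and $\cC=\cC^\oplus$. We may also assume $R=\Z$, as in \cite[Remark 3.5]{To}. Indeed a $\Z$-linear tensor functor $\cC\to\Vect(A)$ is $R$-linear for exactly one $R$-algebra structure on $A$, namely $R\to\End_\cC(\one)\to A$.

\begin{lem}\label{lem:Adams}
The stack $\Fib_{\cX,\cC}$ is an Adams stack and $\cG(\cC)$ generates $\QCoh(\Fib_{\cX,\cC})$.
\end{lem}

\begin{proof}
We follow the outline of \cite[Section 5.1]{To}. For $\cE\in\cC$ let $n_\cE$ be a bound for the rank of $\omega(\cE)$. Since $\omega$ is faithful, $\mu_{n_\cE+1}(\id_\cE)=0$. By \ref{rem:minors}, every tensor functor sends $\cE$ to a bundle of rank at most $n_\cE$. So the stack $\cZ'$ of all tensor functors $\Gamma\colon\cC\to\Vect(A)$ maps to $\prod_{\cE\in\cC}\cB_{n_\cE}$ by $\Gamma\mapsto(\Gamma_\cE)_\cE$.

This map is affine. Its fiber over a family $(M_\cE)_\cE$ of bundles on $\Spec A$ parametrizes a linear map $M_\cE\to M_\cF$ for each arrow $\cE\to\cF$, isomorphisms $M_\cE\otimes M_\cF\to M_{\cE\otimes\cF}$ and an isomorphism $A\to M_\one$. These data form an affine scheme, and the axioms of a tensor functor are closed conditions on them.

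Finally $\Fib_{\cX,\cC}\subseteq\cZ'$ is the intersection of the loci where the test sequences are exact, and these are quasi-compact and open. The words in the universal bundles pull back to objects of $\cG(\cC)$, up to isomorphism. We conclude by \ref{prop:generators}, \ref{rem:basic} and \ref{lem:intersection}.
\end{proof}

In the next three lemmas we assume (R) and (S). The plan is to construct a second stack, on which $\cC$ is visibly full, and then to identify it with $\Fib_{\cX,\cC}$.

Choose a family $(\cE_i)_{i\in I}$ such that every object of $\cC$ is isomorphic to a finite direct sum of objects $\cE_w$; the family of all objects will do. Choose bounds $n_i$ for the ranks of the $\omega(\cE_i)$, and let
\[
f\colon\cX\to\cB=\prod_i\cB_{n_i}
\]
be the map given by these bundles. Let $\cT$ be the category whose objects are the finite formal sums of words, and whose arrows are all the maps between the corresponding sums of bundles $\cV_w$. It is a full rigid subcategory of $\Vect(\cB)$, and it generates by \ref{prop:generators}.

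\begin{lem}\label{lem:Phi}
There is an essentially surjective tensor functor $\Phi\colon\cT\to\cC$ with $\Phi(\cV_w)=\cE_w$ and $\omega\circ\Phi\simeq f^*$.
\end{lem}

\begin{proof}
We have canonical isomorphisms $f^*\cV_w\simeq\omega(\cE_w)$. Since $\omega$ is faithful, we only have to check that, for every $\tau\colon\cV_w\to\cV_{w'}$, the map $f^*\tau$ comes from $\cC$. By duality we may assume that $w'$ is empty. Complete contractions come from $\cC$, and so do the $f^*e_{i,r}$, by (R). Now use \ref{lem:invariants}.
\end{proof}

\begin{lem}\label{lem:Z}
There are a factorization $\cX\xrightarrow{g}\cZ\xrightarrow{q}\cB$ of $f$, with $q$ affine, and a fully faithful tensor functor $\Psi\colon\cC\to\Vect(\cZ)$ such that $\Psi\circ\Phi\simeq q^*$ and $g^*\circ\Psi\simeq\omega$. If $\cX$ is a qcqs stack and $\omega$ is full, we can take $\cZ=\Spec f_*\cO_\cX$.
\end{lem}

\begin{proof}
For $T\in\cT$ set $\Lambda(T)=\Hom_\cC(\Phi T,\one)$. The tensor product of maps makes $\Lambda$ a contravariant lax symmetric monoidal functor. Since $f^*$ is right exact, $\Phi$ preserves test sequences. By (S) and the faithfulness of $\omega$, the functor $\Lambda$ takes them to left exact sequences. By \ref{thm:Tonini}, 1) there is a quasi-coherent algebra $\alA$ on $\cB$ with $\Lambda\simeq\Hom(-,\alA)$ as monoidal functors. Let $q\colon\cZ=\Spec\alA\to\cB$. We get additive bijections
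\[
\psi_T\colon\Hom_\cC(\Phi T,\one)\to\Hom_\cZ(q^*T,\cO_\cZ)
\]
which are natural in $T$, preserve tensor products and send $\id_\one$ to the identity.

By duality, $\psi_{T\otimes T'^\vee}$ is a bijection $\Hom_\cC(\Phi T,\Phi T')\to\Hom_\cZ(q^*T,q^*T')$. These bijections send $\Phi\tau$ to $q^*\tau$ and preserve tensor products. They also preserve composition. Indeed, the pairing corresponding to a composite $\Phi T\to\Phi T'\to\Phi T''$ is the tensor product of the pairings of the two factors, precomposed with the image under $\Phi$ of the coevaluation
\[
T\otimes T''^\vee\to T\otimes T'^\vee\otimes T'\otimes T''^\vee ,
\]
and the same formula holds on $\cZ$. As $\Phi$ is essentially surjective, this defines $\Psi$.

Let $x\colon\Spec A\to\cX$ be an object. The functor $x^*\circ\omega$ gives a monoidal transformation
\[
\Lambda(T)\to\Hom_A((fx)^*T,A)=\Hom_\cB(T,(fx)_*\cO).
\]
By \ref{thm:Tonini}, 1) it comes from a unique map of algebras $\alA\to(fx)_*\cO$. In other words $fx$ has a unique lift $g(x)$ to $\cZ$ such that $g(x)^*\psi_T(\lambda)=x^*\omega(\lambda)$ for all $T$ and all $\lambda\in\Lambda(T)$. By uniqueness these lifts are compatible with the arrows of $\cX$. They define $g$, and $g^*\circ\Psi\simeq\omega$ by construction.

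In the situation of the last claim $\Lambda(T)=\Hom(f^*T,\cO_\cX)=\Hom(T,f_*\cO_\cX)$, so $\alA=f_*\cO_\cX$.
\end{proof}

Let $j\colon\cY\to\cZ$ be the intersection of all the quasi-compact open substacks of $\cZ$ through which $g$ factors. By \ref{rem:basic} and \ref{lem:intersection}, both $\cZ$ and $\cY$ are Adams stacks, and $\Psi(\cC)$ and $j^*\Psi(\cC)$ are generating families on them.

\begin{lem}\label{lem:Y}
The functor $j^*\circ\Psi\colon\cC\to\Vect(\cY)$ is fully faithful and has the same test sequences as $\omega$. Moreover $\cO_\cZ\to j_*\cO_\cY$ is an isomorphism.
\end{lem}

\begin{proof}
We view $\cC$ inside $\Vect(\cZ)$ by means of $\Psi$. As $g$ factors through $\cY$, the functor $j^*$ is faithful on $\cC$, and a right exact sequence on $\cY$ is right exact on $\cX$. Conversely, the locus in $\cZ$ where a test sequence for $\omega$ is exact is a quasi-compact open substack through which $g$ factors, so it contains $\cY$.

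For fullness it is enough, by duality, to extend to $\cZ$ a map $s\colon j^*\cE\to\cO_\cY$ with $\cE\in\cC$. Using the adjoint of $s$, form the fiber product
\[
\cK=\cE\times_{j_*\cO_\cY}\cO_\cZ
\]
in $\QCoh(\cZ)$. By \ref{lem:intersection}, the projection $\cK\to\cE$ is an isomorphism on $\cY$. By \ref{rem:basic}, 2) there is a map $\cE'\to\cK$, with $\cE'\in\cC$, whose first component $\beta\colon\cE'\to\cE$ is surjective on $\cY$. Its second component $s'\colon\cE'\to\cO_\cZ$ satisfies $j^*s'=s\circ j^*\beta$.

The sheaf $j^*\Ker\beta=\Ker j^*\beta$ is a vector bundle. Write $\Ker\beta$ as a quotient of a direct sum of objects of $\cC$ and keep finitely many summands. This gives $\alpha\colon\cE''\to\cE'$ in $\cC$ such that
\[
\cE''\xrightarrow{\alpha}\cE'\xrightarrow{\beta}\cE\to0
\]
is exact on $\cY$, hence is a test sequence. The map $s'\alpha$ vanishes on $\cY$, so it is zero. By (S), $s'=s_0\beta$ for some $s_0\colon\cE\to\cO_\cZ$. Since $j^*\beta$ is surjective, $j^*s_0=s$.

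The last claim now follows from \ref{rem:basic}, 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
The first assertion is \ref{lem:Adams}. Assume (R) and (S). By \ref{lem:Y}, $\cC$ is a full generating rigid subcategory of $\Vect(\cY)$ and $\Fib_{\cY,\cC}=\Fib_{\cX,\cC}$. By \ref{thm:Tonini}, 2) we get an equivalence
\begin{equation}\label{eq:Y}
\cY\simeq\Fib_{\cX,\cC}
\end{equation}
under which $\cG$ corresponds to $j^*\circ\Psi$. So $\cG$ is fully faithful.

Conversely assume that $\cG$ is fully faithful. The characteristic function of the locus where $\cG_\cE$ has rank $r$ comes from $\End_\cC(\one)$, and pulling back to $\cX$ gives (R). The functor $\cG$ takes test sequences to cokernel diagrams, which gives (S).
\end{proof}

\section{The stack of fiber functors}\label{sec:fib}

From now on we consider full subcategories. We prove Theorem \ref{B}, test its hypotheses and then turn to algebraicity.

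\subsection{Vector bundles and the universal property}

\begin{thm}\label{thm:main}
Let $\cX$ be a fibered category and $\cC\subseteq\Vect(\cX)$ a full rigid subcategory. Let $\overline\cC\subseteq\Vect(\cX)$ be the full subcategory of the bundles $\cF$ such that $\cF$ and $\cF^\vee$ are quotients of objects of $\cC^\oplus$.
\begin{enumerate}
\item $\Fib_{\cX,\cC}$ is an Adams stack, $\cG$ is fully faithful and $\cG(\cC)$ generates $\QCoh(\Fib_{\cX,\cC})$.
\item The functor $\cP_\cC^*\colon\Vect(\Fib_{\cX,\cC})\to\Vect(\cX)$ is fully faithful with essential image $\overline\cC$, and it reflects surjections and right exact sequences.
\item For every Adams stack $\cY'$ the functor $\Hom(\Fib_{\cX,\cC},\cY')\to\Hom(\cX,\cY')$ is fully faithful. Its essential image consists of the maps $f$ with $f^*\Vect(\cY')\subseteq\overline\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Conditions (R) and (S) hold because $\cC$ is full, so \ref{thm:recognition} applies.

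2) Set $\cY=\Fib_{\cX,\cC}$ and $\cP=\cP_\cC$. By 1), every $\cF\in\Vect(\cY)$ has a presentation $\cG_{\cE'}\to\cG_\cE\to\cF\to0$ with $\cE,\cE'\in\cC^\oplus$. Applying $\Hom(-,\cO)$ on $\cY$ and on $\cX$, we see that $\Hom(\cF,\cO_\cY)\to\Hom(\cP^*\cF,\cO_\cX)$ is bijective. By duality $\cP^*$ is fully faithful. Presenting $\cF^\vee$ as well, we see that $\cP^*\cF\in\overline\cC$.

A map $\cF\to\cO_\cY$ which is surjective on $\cX$ is surjective. Indeed its composite with a surjection $\cG_\cE\to\cF$ is the image under $\cG$ of a test sequence $\cE\to\cO_\cX\to0$.

We claim that a map $\phi$ in $\Vect(\cY)$ has locally free cokernel as soon as $\cP^*\phi$ does. Let $e_r\in\Hl^0(\cO_\cX)=\Hl^0(\cO_\cY)$ be the characteristic function of the locus where $\cP^*\phi$ has rank $r$. These are orthogonal idempotents, almost all zero, with sum $1$. With the notation of \ref{rem:minors}, the map $e_r\mu_{r+1}(\phi)$ is zero on $\cX$, and the map $(\mu_r(\phi),1-e_r)$ with target $\cO_\cY$ is surjective on $\cX$. By the above, the same holds on $\cY$. So on the locus $e_r=1$ of $\cY$ the minors of $\phi$ of size $r+1$ vanish and those of size $r$ generate the unit ideal. This proves the claim. The kernel and the image of such a $\phi$ are vector bundles too, and they commute with pullback.

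Let $\cF\in\overline\cC$. It is a quotient of some $\cE\in\cC^\oplus$ and a subbundle of some $\cE'\in\cC^\oplus$. The composite $\cE\to\cE'$ has locally free cokernel. By the claim, the image of $\cG_\cE\to\cG_{\cE'}$ is a vector bundle whose pullback is $\cF$.

If $\cP^*\phi$ is surjective, then the cokernel of $\phi$ is a vector bundle with zero pullback, so it is zero. If $\cF''\to\cF'\to\cF\to0$ is exact on $\cX$, then it is a complex by faithfulness. Applying the previous sentence to $\cF'\to\cF$ and then to $\cF''\to\Ker(\cF'\to\cF)$, we see that it is exact.

3) By \ref{thm:Tonini}, 2) maps to $\cY'$ are the same as fiber functors on $\Vect(\cY')$. By 2), composition with $\cP^*$ identifies those with values in $\Vect(\cY)$ with those with values in $\overline\cC$.
\end{proof}

The next two examples show that the conditions in the definition of a rigid subcategory are needed. In both $R=k$ is a field.

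\begin{example}\label{exa:duals}
Let $\cX=\Bi\Gm$, with universal line bundle $\cL$, and $\cC=\{\cL^{\otimes n}\}_{n\geq0}$, which has no duals. Test sequences split. A tensor functor is determined by the image $M$ of $\cL$, which is subject only to the condition that the symmetry of $M\otimes M$ is trivial. So the stack of fiber functors and their isomorphisms is the stack $\Bi\Gm\sqcup\Spec k$ of bundles of rank at most $1$. The functor $\cG$ is not full and its image does not generate.
\end{example}

\begin{example}\label{exa:ranks}
Let $\cX=\bigsqcup_{n\in\N}\Spec k$, let $u$ be a non-principal ultrafilter on $\N$ and let $\cC$ consist of the bundles whose rank is bounded on some member of $u$. This is an essentially small, full monoidal subcategory with duals. We show that $\cG$ is not full.

A fiber functor $\Gamma$ over $A$ gives a map $\gamma\colon\Spec A\to\Spec k^\N$, whose target is the space $\beta\N$ of ultrafilters. Suppose that a non-principal ultrafilter $v\neq u$ is in its image. Pick $S\in v\setminus u$ and let $\cE\in\cC$ have rank $n$ at $n\in S$ and rank $0$ elsewhere. For every $r$, multiplication on $\cO_\cX^r$ by the characteristic function of $S\cap[r,\infty)\in v$ factors through $\cE$. So $\Gamma_\cE$ has rank at least $r$ over $v$ for all $r$, which is absurd.

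The image of $\gamma$ is thus a countable compact subset of $\beta\N$, hence finite, and $\gamma^{-1}(u)$ is open and closed. Its characteristic function defines an idempotent on $\Fib_{\cX,\cC}$ which vanishes on $\cX$. It takes the value $1$ at the fiber functor given by the ultraproduct along $u$. So it does not come from $\End_\cC(\cO_\cX)$.
\end{example}

\subsection{Algebraicity}

We say that $\cE_1,\dots,\cE_s\in\cC$ \emph{span} $\cC$ if every object of $\cC$ is a quotient of a finite direct sum of bundles $\cE_w$.

\begin{thm}\label{thm:algebraic}
Let $\cX$ be a qcqs stack and $\cC\subseteq\Vect(\cX)$ a full rigid subcategory.
\begin{enumerate}
\item If $\Fib_{\cX,\cC}$ is an algebraic stack, then $\cC$ is spanned by finitely many objects.
\item Suppose that $\cE_1,\dots,\cE_s$ span $\cC$. Let $f\colon\cX\to\prod_i\cB_{n_i}$ be the map they define and $\cZ$ the algebraic stack $\Spec f_*\cO_\cX$. Let $N\subseteq|\cZ|$ be the set of generizations of points in the image of $\cX$. Then $\Fib_{\cX,\cC}$ is algebraic if and only if $N$ is open, and in this case it is the corresponding open substack of $\cZ$.
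\end{enumerate}
\end{thm}

\begin{proof}
1) By Gross's theorem \cite{Gr}, a quasi-compact and quasi-separated algebraic stack with affine stabilizers and the resolution property has the form $[U/\GL_n]$ with $U$ quasi-affine. By \ref{cor:Gross} there is then a bundle $\cF$ on $\Fib_{\cX,\cC}$ such that the tensor products of $\cF$ and $\cF^\vee$ generate. Write $\cF\oplus\cF^\vee$ as a quotient of $\cG_{\cE_1}\oplus\dots\oplus\cG_{\cE_s}$. Then the $\cG_{\cE_w}$ generate, and pulling back to $\cX$ we see that the $\cE_i$ span $\cC$.

2) Let $\cC_0\subseteq\cC^\oplus$ be the full subcategory of the finite direct sums of the $\cE_w$. By \ref{thm:main}, it is a full generating rigid subcategory of $\Vect(\Fib_{\cX,\cC})$, with the same test sequences as on $\cX$. Hence $\Fib_{\cX,\cC}\simeq\Fib_{\cX,\cC_0}$ by \ref{thm:Tonini}, 2). By \ref{lem:Z} and \eqref{eq:Y}, this stack is the intersection $j\colon\cY\to\cZ$ of the quasi-compact open substacks containing the image of $\cX$.

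That image is quasi-compact, so every open set containing it contains a quasi-compact one that does. Thus $\cY$ is the intersection of all the open substacks containing the image, and its set of points is $N$. If $N$ is open, then $\cY$ is the corresponding open substack. Conversely, if $\cY$ is algebraic, then $j$ is a quasi-compact flat monomorphism of algebraic stacks. It is therefore quasi-affine, by a theorem of Raynaud (see \cite[Theorem 2.7]{To}). Since $j_*\cO_\cY=\cO_\cZ$ by \ref{lem:Y}, it is an open immersion.
\end{proof}

\begin{example}\label{exa:surface}
Let $k$ be a field and $\pi\colon X\to\PP^1\times\PP^1$ the blow-up of a rational point $(a,b)$. Let $E$ be the exceptional curve and $t$ the canonical section of $\cO_X(E)$. Set
\[
\cL_1=\pi^*\cO(1,0)\otimes\cO_X(E),\qquad\cL_2=\pi^*\cO(0,1),\qquad\cC=\{\cL_1^m\otimes\cL_2^n\}_{m,n\in\Z}.
\]
We claim that $\Fib_{X,\cC}$ is not algebraic.

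Restriction to $X\setminus E$ embeds the ring $S=\bigoplus_{m,n}\Hl^0(\cL_1^m\otimes\cL_2^n)$ in the bihomogeneous coordinate ring $k[x_0,x_1,y_0,y_1]$, because sections extend over the point $(a,b)$. The embedding is onto, as $tx_0,tx_1,y_0,y_1\in S$. Hence
\[
\cZ=[\Spec S/\Gm^2]=[\A^2/\Gm]\times[\A^2/\Gm],
\]
and $X\to\cZ$ is given by $(tx_0,tx_1;y_0,y_1)$. Let $\cZ_0\subseteq\cZ$ be the closed substack where the first two coordinates vanish. Its underlying space is $|[\A^2/\Gm]|$, which contains $\PP^1$ as an open subset. The preimage of $\cZ_0$ in $X$ is $E$, and it maps to the single point $b\in\PP^1$. Since $\cZ_0$ is closed, $N\cap|\cZ_0|$ consists of $b$ and the generic point of $\PP^1$. This set is not open in $|\cZ_0|$, and the claim follows from \ref{thm:algebraic}.
\end{example}

\section{Tannaka reconstruction}\label{sec:reconstruction}

It remains to prove Theorem \ref{A}.

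\begin{thm}\label{thm:reconstruction}
Let $\cX$ be a fibered category and $\cC\subseteq\Vect(\cX)$ a full rigid subcategory. The following conditions are equivalent:
\begin{enumerate}
\item $\cP_\cC\colon\cX\to\Fib_{\cX,\cC}$ is an equivalence;
\item $\cX$ is an Adams stack and $\cC$ generates $\QCoh(\cX)$;
\item $\cX$ is a qcqs stack with affine stabilizers and $\cC$ generates $\QCoh(\cX)$.
\end{enumerate}
In particular a qcqs stack with affine stabilizers and the resolution property has affine diagonal.
\end{thm}

The main step is a criterion for a stack to be an affine scheme. It needs a gluing lemma.

\begin{lem}\label{lem:gluing}
Let $B$ be a ring, $b\in B$ a nonzerodivisor and $g\colon W\to W'$ a quasi-compact and quasi-separated map of algebraic spaces which are flat over $B$. If $g$ is an isomorphism over $B/b$ and over $B[1/b]$, then it is an isomorphism.
\end{lem}

\begin{proof}
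The map $g$ is surjective. To see that it is flat, let $D\to M$ be a map of rings describing $g$ on affine \'etale charts. Then $b$ is a nonzerodivisor on $D$ and $M$, and the maps $D/b\to M/b$ and $D[1/b]\to M[1/b]$ are flat. If $Q$ is a $D/b$-module, then
\[
\Tor_i^D(M,Q)=\Tor_i^{D/b}(M/b,Q)=0\quad\text{for }i>0 .
\]
By extensions and filtered colimits this vanishing holds for all $b$-power torsion modules. It also holds for $D[1/b]$-modules. For any $D$-module $Q$ the kernel and the cokernel of $Q\to Q[1/b]$ are $b$-power torsion, so $\Tor_1^D(M,Q)=0$.

Thus $g$ is faithfully flat and $W\times_{W'}W$ is flat over $B$. The same argument shows that the diagonal of $g$ is faithfully flat. A quasi-compact faithfully flat monomorphism is an isomorphism, since it becomes one after base change along itself. We apply this first to the diagonal of $g$ and then to $g$.
\end{proof}

\begin{prop}\label{prop:affine}
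Let $p\colon\cX\to\Spec B$ be a map from a qcqs stack with affine stabilizers. If $p^*\colon\Mod B\to\QCoh(\cX)$ is an equivalence, then so is $p$.
\end{prop}

\begin{proof}
The hypotheses are stable under any base change $B\to B'$, because $\QCoh(\cX_{B'})$ is the category of $p^*B'$-modules in $\QCoh(\cX)$. Let $h\colon V=\Spec C\to\cX$ be an atlas and set $W=V\times_\cX V$. The functor $h^*p^*$ is exact and faithful, so $C$ is faithfully flat over $B$.

The projections $W\to V$ are flat, quasi-compact and quasi-separated. By flat base change, $h^*$ has a right adjoint $h_*$ with $h^*h_*=\mathrm{pr}_{2*}\mathrm{pr}_1^*$. Let $A$ be a $C$-algebra. Then $\Hl^0(\cX,h_*A)=A$, so the counit $p^*A\to h_*A$ is an isomorphism. Pulling back to $V$, we find that the natural map
\begin{equation}\label{eq:functions}
A\otimes_BC\to\Hl^0(\Spec A\times_\cX V,\cO)
\end{equation}
is an isomorphism.

Call a $B$-algebra $B'$ \emph{good} if $W_{B'}$ is affine. By \eqref{eq:functions} for $\cX_{B'}$, this means that $W\to V\times_BV$ is an isomorphism over $B'$. Since $V$ covers both $\cX$ and $\Spec B$, it also means that $\cX_{B'}\to\Spec B'$ is an equivalence. We must show that $B$ is good. We use two facts on quasi-compact and quasi-separated algebraic spaces.
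\begin{enumerate}[label=(\alph*)]
\item If such a space receives a finite surjective map from an affine scheme, it is affine \cite[Theorem 8.1]{Ry}.
\item If a filtered limit of such spaces, with affine transition maps, is affine, then one of the terms is affine \cite[Tag 07SE]{SP}. So if a filtered colimit of $B$-algebras is good, one of the terms is good.
\end{enumerate}

\emph{Fields are good.} Let $B=k$ be a field. After extending $k$ we may assume that $V$ has a rational point $x$. Let $C_0$ be the localization of $C$ at a minimal prime and $V_0=\Spec C_0$, a scheme with one point. Localizing \eqref{eq:functions} gives
\[
\Hl^0(\Spec A\times_\cX V_0,\cO)=A\otimes_kC_0 .
\]
This ring is nonzero when $A$ is a field, so $V\times_\cX V_0\to V$ is surjective. It is also flat and quasi-compact. Hence $V_0\to\cX$ is fpqc locally surjective.

Now take $A=k$, by means of $x$. The space $P=\Spec k\times_\cX V_0$ satisfies $\Hl^0(\cO_P)=C_0$, so it is not empty. Its fiber over the point of $V_0$ becomes isomorphic to the stabilizer of $h(x)$ after a field extension, so this fiber is affine. It is a closed subspace of $P$ with the same points, and $P$ is affine by (a). Therefore $P\to V_0$ is an isomorphism. By descent $h(x)\colon\Spec k\to\cX$ is an equivalence, and $k$ is good.

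\emph{All rings are good.} Suppose that $B$ is not good. By (b) and Zorn's lemma there is an ideal $I$ which is maximal among those for which $B/I$ is not good. Replace $B$ by $B/I$. Then $B\neq0$ and all its proper quotients are good.

If $ab=0$ with $a,b\neq0$, then $W_{B/a}\sqcup W_{B/b}\to W$ is a finite surjective map from an affine scheme, and $B$ is good by (a). So $B$ is a domain. Its field of fractions is good, so by (b) there is $b\neq0$ such that $B[1/b]$ is good. The ring $B/b$ is good as well. Both $W$ and $V\times_BV$ are flat over $B$, so $W\to V\times_BV$ is an isomorphism by \ref{lem:gluing}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reconstruction}]
The implication $1)\Rightarrow2)$ follows from \ref{thm:main}, and $2)\Rightarrow3)$ is clear. The last assertion is the case $\cC=\Vect(\cX)$ of $3)\Rightarrow2)$. Assume 3), and set $\cY=\Fib_{\cX,\cC}$ and $\cP=\cP_\cC$. By \ref{thm:main} and \ref{rem:basic}, 3), $\cY$ is an Adams stack and $\cP_*\cO_\cX=\cO_\cY$. Choose an atlas $\Spec B\to\cY$ and let
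\[
p\colon\cX'=\cX\times_\cY\Spec B\to\Spec B
\]
be the projection. By descent it is enough to prove that $p$ is an equivalence. The map $\cX'\to\cX$ is affine and faithfully flat, so $\cX'$ is qcqs with affine stabilizers. By \ref{prop:affine} we are reduced to showing that $p^*$ is an equivalence.

We have $\Hl^0(\cO_{\cX'})=B$ by \ref{lem:push}. The pullbacks of the objects of $\cC$ generate $\QCoh(\cX')$. They come from $\Spec B$, so $\cO_{\cX'}$ is a generator. As in \cite[Proposition 2.2]{To}, the Gabriel--Popescu theorem shows that $p^*$ is exact and that $p^*p_*\to\id$ is an isomorphism. In particular $\cP^*$ is exact, and if $\Spec C\to\cX'$ is an atlas then $C$ is flat over $B$.

We claim that $C$ is faithfully flat. Otherwise there is a point $y\colon\Spec K\to\Spec B\to\cY$, with $K$ a field, over which the fiber of $\cP$ is empty. Since $y$ is affine, $\cP^*y_*\cO=0$. Let $\cI$ be the kernel of $\cO_\cY\to y_*\cO$. As $\cP^*$ is exact, $\cI\to\cO_\cY$ is surjective on $\cX$. By \ref{rem:basic}, 2) there is a map $\cF\to\cI$ from a vector bundle such that $\cF\to\cO_\cY$ is surjective on $\cX$. It is then surjective by \ref{thm:main}, 2). So $\cI=\cO_\cY$, which is absurd.

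It follows that $p^*$ reflects isomorphisms. The unit $M\to p_*p^*M$ becomes an isomorphism after applying $p^*$, so it is an isomorphism. Hence $p^*$ is an equivalence.
\end{proof}

\begin{example}\label{exa:closed points}
In \ref{thm:reconstruction} it is not enough to have affine stabilizers at closed points. Let $R$ be a discrete valuation ring with uniformizer $\pi$ and field of fractions $K$. Let $E$ be an elliptic curve over $R$ and $\cI$ the ideal of its zero section $e$. Set
\[
\alA=\cO_E+\cI[1/\pi]\subseteq\cO_E[1/\pi],\qquad G=\Spec_E\alA .
\]
This is the infinite N\'eron blow-up of the identity, studied for affine groups in \cite{DHS}. The scheme $G$ is flat, quasi-compact and separated. Its points with values in a flat $R$-scheme are the points of $E$ which vanish modulo every power of $\pi$, so $G$ is a group scheme. The exact sequence
\[
0\to\cI[1/\pi]\to\alA\to e_*\cO_{\Spec R}\to0
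\]
shows that its special fiber is trivial, while its generic fiber is $E_K$.

The sequence stays exact after tensoring with an $R$-module $M$, and $\Hl^0(E_K,\cI_K)=0$. So restriction to the identity $\Hl^0(G,M\otimes\cO_G)\to M$ is injective, and every linear action of $G$ on $M$ is trivial. Thus $\cX=\Bi G$ is a qcqs stack with $\QCoh(\cX)=\Mod R$. It has the resolution property and its only closed point has trivial stabilizer. Yet its diagonal is not affine, and $\cX\to\Fib_{\cX,\Vect(\cX)}=\Spec R$ is not an equivalence.
\end{example}

\end{document}
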